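\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks[4]

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[MHD at zero plasma beta]{Well-posedness of the ideal MHD equations at zero plasma beta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy problem is studied for the compressible MHD equations without gas pressure, in up to three space dimensions. This system is only weakly hyperbolic, so the theory of symmetric hyperbolic systems does not apply to it. We obtain two kinds of results. (1) The ideal system is locally well-posed in Sobolev spaces for an arbitrary magnetic field, null points included. The phase space allows the density to lose one derivative, but only in the form of a derivative along the field lines. The estimates hold for non-negative pressures as well, and they justify the zero-beta limit with rate $O(\beta)$. (2) The ideal system is not well-posed in either of the two natural products of Sobolev spaces, and with any positive resistivity local well-posedness fails even for $C^\infty$ data. Thus the solvability of the model rests on the frozen-in law.
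\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the Cauchy problem for the magnetohydrodynamic (MHD) equations of a cold plasma in $\Omega=\R^d$ or $\T^d$, $1\le d\le3$:
\begin{align}\label{cold}
\begin{cases}
\partial_t\rho+\div(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)=(\curl B)\times B,\\
\partial_tB=\curl(u\times B)+\eta\Delta B,\qquad \div B=0.
\end{cases}
\end{align}
The density $\rho$ is positive. The velocity $u$ and the magnetic field $B$ have three components, and $\partial_j=0$ for $j>d$. The resistivity $\eta$ is zero except in Theorem \ref{T4}. For $\eta=0$, \eqref{cold} is the case $p=0$ of the ideal MHD system, in which the second equation is replaced by
\begin{align}\label{warm}
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=(\curl B)\times B,\qquad
\partial_tp+u\cdot\nabla p+\gamma p\div u=0,
\end{align}
with $\gamma\ge1$. The ratio of the gas pressure to the magnetic pressure is called the plasma beta, and \eqref{cold} is known as zero-beta MHD. Our aim is to construct its smooth solutions and to derive it from \eqref{warm}.

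The zero-beta model is a basic tool in the physics of the solar corona. It underlies Syrovatskii's theory of current sheet formation \cite{Sy} and much of the work on waves near magnetic null points \cite{MHD}. With added dissipation, it is widely used to simulate solar eruptions; see for instance \cite{ATDD,TK}.

When $\rho$ and $p$ are bounded below, the ideal MHD system is symmetric hyperbolic, and local well-posedness follows from the theory of Kato \cite{K} and Majda \cite{Ma}. The symmetrizer degenerates as $p\to0$, and this cannot be avoided. At a constant state with $p=0$ and a wave vector $k$ with $k\cdot B\ne0$, the symbol has a Jordan block, formed by the density and the velocity along $B$. The density is therefore one derivative less regular than the velocity. This is harmless for dust, where $B=0$ and the velocity equation decouples. In \eqref{cold}, however, the density enters the acceleration $\rho^{-1}(\curl B)\times B$, and the standard energy estimate loses a derivative wherever the Lorentz force is non-zero. For weakly hyperbolic equations such a loss is often real: well-posedness depends on the lower order terms \cite{IP} and may fail in $C^\infty$ \cite{CS}.

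Several neighboring problems have been treated. Chen and Liu \cite{CL} analyzed the vanishing pressure limit for Riemann problems in gas dynamics. Ni and Zhang \cite{NZ} justified the high Mach number limit of the Navier--Stokes equations, where viscosity supplies the missing derivative. Singular limits of MHD with a strong field were studied by Cheng, Ju and Schochet \cite{CJS} for large sound speed, and by Besse and Cheverry \cite{BC} for weak solutions of the dissipative system. Recently Hao \cite{H} proved well-posedness of ideal MHD with a physical vacuum, where the sound speed vanishes on the boundary only. None of these results covers \eqref{cold}. To our knowledge, its local solvability for non-analytic data was known only in special configurations, such as $B=0$, or planar flow with a perpendicular field, where \eqref{cold} reduces to the Euler equations. The same is true of lifespans for \eqref{warm} that are uniform in the plasma beta.

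We treat \eqref{cold} and \eqref{warm} together. Put $\tau=1/\rho$, $a=\gamma/2$, $D=\partial_t+u\cdot\nabla$, and write $p=|\theta|^2$ with $\theta$ valued in some $\R^\ell$. The unknown $U=(\tau,u,B,\theta)$ is to satisfy $\div B=0$ and
\begin{align}\label{sys}
\begin{cases}
D\tau=\tau\div u,\\
Du=\tau(\curl B)\times B-\tau\nabla|\theta|^2,\\
DB=B\cdot\nabla u-B\div u,\\
D\theta=-a\theta\div u.
\end{cases}
\end{align}
If $\theta$ vanishes initially, it remains zero, and \eqref{sys} is \eqref{cold} with $\eta=0$.

Let us fix the notation. Repeated indices are summed, $\|\cdot\|$ is the $L^2$ norm, and $\Lambda=|\nabla|$, so that $\Lambda^s$ annihilates constants. On $\T^d$ we set $\cH^r=H^r$, with norm $\|\cdot\|_r$. On $\R^d$ we set $\cH^r=\R+H^r$, with norm $\|g\|_r=|\bar g|+\|g-\bar g\|_{H^r}$, where $\bar g$ is the far-field value. Let $s>\frac d2+2$. We denote by $\cY^s_T$ the class of $U$ on $[0,T]\times\Omega$ with $\tau>0$ and
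\[
\|U\|_{\cY^s_T}:=\operatorname*{ess\,sup}_{0\le t\le T}\big(\|\tau\|_{s-1}+\|1/\tau\|_{L^\infty}+\|(u,B,\theta)\|_s\big)<\infty .
\]
The phase space $\cX^s$ consists of the $U$ with $\tau\in\cH^{s-1}$, $\inf\tau>0$, $(u,B,\theta,\tau\theta)\in\cH^s$, $\div B=0$, and
\begin{align}\label{struct}
\Lambda^s(\tau B)=\tau B\cdot\nabla\xi+f\qquad\text{for some }\xi,f\in L^2(\Omega;\R^3).
\end{align}
The size of $U\in\cX^s$ is
\[
N_s(U)=\|\tau\|_{s-1}+\|1/\tau\|_{L^\infty}+\|(u,B,\theta,\tau\theta)\|_s+\inf\big(\|\xi\|+\|f\|\big),
\]
the infimum being taken over all decompositions \eqref{struct}. We say that $U^n\to U$ in $\cX^s$ if $\tau^n\to\tau$ in $\cH^{s-1}$, if $(u,B,\theta,\tau\theta)^n\to(u,B,\theta,\tau\theta)$ in $\cH^s$, and if there are decompositions with $(\xi^n,f^n)\to(\xi,f)$ in $L^2$.

\begin{theorem}\label{T1}
Let $s>\frac d2+2$ and $R>0$. There are $T,C>0$, depending only on $R,s,d,\gamma,\ell$, such that the following holds for all $U_0\in\cX^s$ with $N_s(U_0)\le R$.
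\begin{enumerate}
\item The system \eqref{sys} has a solution $U\in C([0,T];\cX^s)$ with $U(0)=U_0$ and $N_s(U(t))\le C$. It is unique in $\cY^s_T$.
\item If $U_0\in\cX^r$ for some $r>s$, then $U\in C([0,T];\cX^r)$.
\item For two such data with the same far-field values,
\begin{align}\label{lip}
\sup_{[0,T]}\big(\|(u-u',B-B',\theta-\theta')\|+\|\tau-\tau'\|_{H^{-1}}\big)\le C\|U_0-U_0'\|.
\end{align}
If such data converge in $\cX^s$, then the solutions converge in $\cX^s$, uniformly on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition \eqref{struct} holds with $\xi=0$ whenever $\tau\in\cH^s$. Hence \eqref{cold} with $\eta=0$ is locally solvable for all $(\rho_0,u_0,B_0)\in\cH^s$ with $\inf\rho_0>0$ and $\div B_0=0$, and data lying in every $\cH^s$ give smooth solutions. No smallness is required, and nothing is assumed about the zero sets of $B_0$ and $p_0$.
\end{remark}

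\begin{remark}
The threshold $s>\frac d2+2$ makes the density and the current Lipschitz. We do not claim that it is optimal.
\end{remark}

\begin{theorem}\label{T2}
Let $s>\frac d2+2$ and $(\tau_0,u_0,B_0,\theta_0)\in\cX^s$. For $0\le\beta\le1$, let $U^\beta$ be the solution of \eqref{sys} with data $(\tau_0,u_0,B_0,\sqrt\beta\,\theta_0)$, so that the initial pressure is $\beta|\theta_0|^2$. These solutions exist and are bounded in $\cX^s$ on a common interval $[0,T]$, and for $0\le r\le s$,
\[
\sup_{[0,T]}\big(\|(u^\beta-u^0,B^\beta-B^0)\|_{H^r}+\|\tau^\beta-\tau^0\|_{H^{r-1}}\big)\le C\beta^{1-r/s}.
\]
\end{theorem}

We turn to negative results for \eqref{cold}. The first one shows that $\cX^s$ can be replaced neither by $H^s\times H^s\times H^s$ nor by $H^{s-1}\times H^s\times H^s$.

\begin{theorem}\label{T3}
Let $\Omega=\T^d$, $s>\frac d2+2$ and $\eta=0$.
\begin{enumerate}
\item There are data $(\tau_0,u_0,B_0)\in H^s$ for which $\tau(t)\notin H^s$ for all small $t>0$.
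\item If $d\ge2$, there are data with $0<\tau_0\in H^{s-1}$ and $u_0,B_0\in C^\infty$ for which \eqref{cold} has no solution in $\cY^s_T$, for any $T>0$.
\end{enumerate}
\end{theorem}

The second one shows that resistivity destroys well-posedness altogether.

\begin{theorem}\label{T4}
Let $\eta>0$ and $s>\frac72$. Let $\tau_0,g_0\in C^\infty(\T)$, with $\tau_0>0$ and $g_0^2$ not constant. For every $w_0$ in a dense $G_\delta$ subset of $C^\infty(\T)$, the system \eqref{cold} on $\T^3$ with data
\[
(\tau,u,B)|_{t=0}=\big(\tau_0(x_1),\,w_0(x_1)e_1,\,g_0(x_1)e_3\big)
\]
has no solution in $\cY^s_T$ depending only on $(t,x_1)$, for any $T>0$.
\end{theorem}

\begin{remark}
A solution that depends on $x_2$ or $x_3$ produces other solutions by translation. So for these smooth data either existence or uniqueness fails in $\cY^s_T$.
\end{remark}

Let us describe the proof of Theorem \ref{T1}. Put $J=\curl B$ and $Z=\tau B$. After applying $\Lambda^s$ to \eqref{sys}, the term that loses a derivative is $J\times\Lambda^sZ$, since $\Lambda^sZ$ lies only in $H^{-1}$. Two facts remove it. First, $Z$ is frozen into the flow, so $Z\cdot\nabla$ commutes with $D$. This propagates \eqref{struct}. Second, the rough part of $\Lambda^sZ$ is parallel to $B$. Together they show that, modulo $L^2$,
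\[
J\times\Lambda^sZ=Z\cdot\nabla(K\xi),\qquad K\xi=\frac{B\cdot\xi}{|B|^2}\,J\times B .
\]
The vector $K\xi$ is orthogonal to $B$, so the right side is the tension force of the magnetic perturbation $K\xi$. In terms of the unknown $\Lambda^sB+K\xi$, the top order system is symmetric hyperbolic with $L^2$ sources. The matrix $K$ is discontinuous at null points. But only its derivatives along $Z$ and along the flow occur, and these are bounded.

Some of the ingredients are classical. The field $\xi$ is a version of the Lagrangian displacement of MHD stability theory \cite{BFKK,N}. The commutation of $D$ with $Z\cdot\nabla$ is the frozen-in law; see \cite{G} for a recent use of this structure in the incompressible case. The change of unknown is in the spirit of Alinhac \cite{A}, the variable $\theta$ is a variant of that of Makino, Ukai and Kawashima \cite{MUK}, and our proof of continuous dependence follows Kato \cite{K}. For Theorem \ref{T4} we show that the existence of a solution forces regularity of the data. This method goes back to Hadamard; see \cite{LMX,Me} for nonlinear systems.

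Section \ref{S2} contains the construction of the good unknown, the energy estimates, and the proofs of Theorems \ref{T1} and \ref{T2}. Theorems \ref{T3} and \ref{T4} are proved in Section \ref{S3}. The Appendix gives the commutator estimates.

\section{Well-Posedness of the Zero-Beta Model}\label{S2}

Throughout this section $\frac d2+2<s_0\le s$. Thus $\cH^{s_0}\subset W^{2,\infty}$ and $\cH^{s_0-1}\subset W^{1,\infty}$. We write $C(\cdot)\ge1$ for non-decreasing functions that may change from line to line.

\subsection{Reformulation and preliminaries}
Set $J=\curl B$, $Z=\tau B$ and $\Theta=\tau\theta$. Then \eqref{sys} gives
\begin{align}\label{ZT}
Du=J\times Z-2\Theta_k\nabla\theta_k,\qquad DZ=Z\cdot\nabla u,\qquad D\Theta=(1-a)\Theta\div u .
\end{align}
Moreover $DJ=\curl(B\cdot\nabla u-B\div u)-\nabla u_k\times\partial_kB$, so that
\begin{align}\label{DJ}
|DJ|\le C\|u\|_{W^{2,\infty}}\big(|B|+|\nabla B|\big).
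\end{align}
Let $X(t,\cdot)$ be the flow of $u\in L^\infty_tW^{2,\infty}$. Composition with $X$ is an isomorphism of $L^2$ and of $H^{\pm1}$, and it turns $D$ into $\partial_t$. The equation for $Z$ implies $(Z\cdot\nabla g)\circ X=Z(0)\cdot\nabla(g\circ X)$. Therefore
\begin{align}\label{comm}
D(Z\cdot\nabla g)=Z\cdot\nabla Dg\qquad\text{if }g\in L^\infty_tL^2,\ Dg\in L^1_tL^2 .
\end{align}

Besides the usual Sobolev estimates for transport equations \cite[Chapter 3]{BCD}, we use two classical results.

\smallskip
\noindent(F) (\cite{F}; see also \cite{Me2}.) Let $A_0,\dots,A_d$ be bounded symmetric matrices, uniformly Lipschitz in $x$, with $A_0\ge c>0$ and $\partial_tA_0$ bounded. For $G\in L^1_tL^2$ and an $L^2$ datum, the system $A_0\partial_tW+A_j\partial_jW=A_0G$ has a unique solution in $L^\infty_tL^2$. It belongs to $C_tL^2$ and satisfies
\[
\|A_0^{1/2}W(t)\|\le\|A_0^{1/2}W(0)\|+C\int_0^t(\|W\|+\|G\|)\,dt',
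\]
where $C$ depends only on the bounds for the coefficients. If $W(0)\in H^1$ and $G\in L^1_tH^1$, then $W\in L^\infty_tH^1$.

\smallskip
\noindent(KM) (\cite{K}, \cite[Chapter 2]{Ma}.) Let the data $(\rho_0,u_0,B_0,p_0)$ lie in every $\cH^k$, with $\rho_0$ and $p_0$ bounded below by positive constants. Then the ideal MHD system has a unique local solution, continuous in time in every $\cH^k$. It can be continued as long as its $W^{1,\infty}$ norm is bounded and $\rho,p$ stay bounded below.

\smallskip
Let $\cR_{jk}$ be the Fourier multiplier with symbol $\zeta_j\zeta_k/|\zeta|^2$ (equal to $0$ at $\zeta=0$), and define
\begin{align*}
R_1(g,h)&=\Lambda^s(gh)-g\Lambda^sh-h\Lambda^sg,\\
R_2(u,h)&=[\Lambda^s,u\cdot\nabla]h-s\,\partial_ju_k\,\cR_{jk}\Lambda^sh .
\end{align*}
For vectors, $R_1$ is taken with respect to the product under consideration. The next lemma is of Kato--Ponce and Calder\'on type (compare \cite{KP,L}) and is proved in the Appendix.

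\begin{lemma}\label{L1}
One has
\begin{align*}
\|R_1(g,h)\|&\le C\big(\|g\|_{s_0-1}\|h\|_{s-1}+\|g\|_{s-1}\|h\|_{s_0-1}\big),\\
\|R_2(u,h)\|&\le C\big(\|u\|_{s_0}\|h\|_{s-1}+\|u\|_{s}\|h\|_{s_0-1}\big),\\
\|[Z\cdot\nabla,\cR_{jk}]\xi\|&\le C\|Z\|_{s_0-1}\|\xi\|.
\end{align*}
\end{lemma}

\subsection{The good unknown}
The top order derivatives of a solution, and the difference of two solutions, both satisfy a linear system of the form
\begin{align}\label{lin}
\begin{cases}
Dv=(\curl b)\times Z-2\Theta_k\nabla\vartheta_k+I\times z+F_1,\\
Db=B\cdot\nabla v-B\div v+F_2,\\
D\vartheta=-a\theta\div v+F_3,\\
D\chi=(1-a)\Theta\div v+F_4,\\
Dz=Z\cdot\nabla v+\cA z+F_5,\\
z=B\sigma+F_6 .
\end{cases}
\end{align}
Here $\sigma$ is a scalar, $I$ is a given vector field, and $\cA(t)$ is a given linear operator.

\begin{lemma}\label{L2}
Let $\|U\|_{\cY^{s_0}_T}\le M$, and let $U$ satisfy the equations for $\tau$, $B$ and $\theta$ in \eqref{sys}. Assume that $\|(I,\nabla I,DI)\|_{L^\infty}$, the norms of $\cA$ on $L^2$ and on $H^{-1}$, and the norm of $[Z\cdot\nabla,\cA]$ on $L^2$ are at most $C(M)$. Put $m=\|(\tau,1/\tau,I)\|_{L^\infty([0,T]\times\Omega)}$.

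Let $v,b,\vartheta,\chi\in L^\infty_tL^2$, $z,\sigma\in L^\infty_tH^{-1}$ and $F=(F_1,\dots,F_6)\in L^1_tL^2$ satisfy \eqref{lin}, and let $z(0)=Z(0)\cdot\nabla\xi_0+f_0$ with $\xi_0,f_0\in L^2$. Then there are $\xi,f$ with these initial values such that $z=Z\cdot\nabla\xi+f$, the vector $V=(v,b,\vartheta,\chi,\xi,f)$ belongs to $C([0,T];L^2)$, and
\begin{align}\label{linest}
\|V(t)\|\le C(m)\|V(0)\|+C(M)\int_0^t\big(\|V\|+\|F\|\big)\,dt'.
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: decomposition of $z$.} Define $\xi,f\in C_tL^2$ by
\begin{align}\label{xif}
D\xi=v+\cA\xi,\qquad Df=\cA f-[Z\cdot\nabla,\cA]\xi+F_5 .
\end{align}
After composition with $X$ these are linear ordinary differential equations in $L^2$. By \eqref{comm}, $Z\cdot\nabla\xi+f$ satisfies the same equation as $z$, with the same initial value. This equation has at most one solution in $L^\infty_tH^{-1}$, so $z=Z\cdot\nabla\xi+f$.

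\emph{Step 2: the matrix $K$.} Let $\Pi=B\otimes B/|B|^2$ where $B\ne0$ and $\Pi=0$ elsewhere, and put $K\xi=I\times\Pi\xi$. Then
\begin{align}\label{Kalg}
KB=I\times B,\qquad Z\cdot K\xi=0 .
\end{align}
The function $B_j\Pi$ is a Lipschitz function of $B$, so $Z_jK$ is Lipschitz in $x$. Since $|DB|\le C(M)|B|$, on each trajectory $B$ vanishes either identically or nowhere. Hence $\Pi\circ X$ is Lipschitz in $t$, and $|D\Pi|\le C(M)$. Consequently, almost everywhere,
\begin{align}\label{Kbd}
|K|\le|I|,\quad |DK|\le C(M)(|I|+|DI|),\quad |\partial_j(Z_jK)|\le C(M)(|I|+|B||\nabla I|).
\end{align}

\emph{Step 3: the singular term.} By Step 1 and the last line of \eqref{lin},
\[
B\sigma=Z_j\partial_j\xi+f-F_6\qquad\text{in }H^{-1}.
\]
Let $K_\delta$ be defined as $K$, with $|B|^2+\delta^2$ in the denominator of $\Pi$. It is Lipschitz, so we may multiply this identity by it. As $\delta\to0$, $K_\delta\to K$ pointwise and boundedly, while $K_\delta B\to I\times B$ and $Z_jK_\delta\to Z_jK$ uniformly, with bounded Lipschitz norms. We may therefore pass to the limit in the sense of distributions:
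\[
(I\times B)\sigma=(Z_jK)\partial_j\xi+K(f-F_6).
\]
It follows that
\begin{align}\label{key}
I\times z=Z\cdot\nabla(K\xi)+\big[(\div Z)K-\partial_j(Z_jK)\big]\xi+K(f-F_6)+I\times F_6 .
\end{align}

\emph{Step 4: symmetrization.} Introduce
\[
\tilde b=b+K\xi,\qquad \psi=a\chi+(1-a)\tau\vartheta .
\]
We have $(\curl g)\times Z=Z\cdot\nabla g-Z_k\nabla g_k$ for any $g\in L^2$. By \eqref{Kalg}, $Z_k\nabla(K\xi)_k=-(K\xi)_k\nabla Z_k$. Thus
\[
(\curl\tilde b)\times Z=(\curl b)\times Z+Z\cdot\nabla(K\xi)+(K\xi)_k\nabla Z_k .
\]
Together with \eqref{key} and \eqref{xif}, this turns \eqref{lin} into
\begin{align}\label{good}
\begin{cases}
Dv=(\curl\tilde b)\times Z-2\Theta_k\nabla\vartheta_k+G_1,\\
D\tilde b=B\cdot\nabla v-B\div v+G_2,\\
D\vartheta=-a\theta\div v+F_3,\qquad D\psi=G_3,
\end{cases}
\end{align}
where
\begin{align*}
G_1&=F_1+\big[(\div Z)K-\partial_j(Z_jK)\big]\xi+K(f-F_6)+I\times F_6-(K\xi)_k\nabla Z_k,\\
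G_2&=F_2+(DK)\xi+K(v+\cA\xi),\\
G_3&=aF_4+(1-a)\tau(F_3+\vartheta\div u).
\end{align*}
By \eqref{Kbd}, these terms and the right sides of \eqref{xif} are bounded in $L^2$ by $C(M)(\|V\|+\|F\|)$.

Multiply the equations for $v$, $\tilde b$, $\vartheta$ by $v/\tau$, $\tilde b$, $2\vartheta/a$. The first order terms on the right add up to
\[
B\cdot\nabla(v\cdot\tilde b)-B_k\div(\tilde b_kv)-2\theta_k\div(\vartheta_kv).
\]
So \eqref{good} and \eqref{xif} form a symmetric hyperbolic system for $W=(v,\tilde b,\vartheta,\psi,\xi,f)$, with the diagonal symmetrizer $A_0=\operatorname{diag}(1/\tau,1,2/a,1,1,1)$. The norms $\|A_0^{1/2}W\|$ and $\|V\|$ are equivalent, with constants $C(m)$. Also $K\xi\in C_tL^2$, because $K\circ X$ is Lipschitz in $t$. The lemma now follows from (F).
\end{proof}

\subsection{High order estimates}

\begin{proposition}\label{P1}
Let $U\in\cY^s_T$ solve \eqref{sys}, with $\Theta\in L^\infty_t\cH^s$ and $U(0)\in\cX^s$. Let $\|U\|_{\cY^{s_0}_T}\le M$ and $m=\|(\tau,1/\tau,J)\|_{L^\infty([0,T]\times\Omega)}$. Then $U\in C([0,T];\cX^s)$ and
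\begin{align}\label{apriori}
N_s(U(t))\le C(m)e^{C(M)t}N_s(U(0)).
\end{align}
\end{proposition}

\begin{proof}
Put $(v,b,\vartheta,\chi,z,\sigma)=\Lambda^s(u,B,\theta,\Theta,Z,\tau)$ and $\mathcal C=[\Lambda^s,u\cdot\nabla]$. Apply $\Lambda^s$ to \eqref{sys}, to \eqref{ZT}, and to $Z=\tau B$. We obtain \eqref{lin} with
\[
I=J,\qquad \cA z=z\cdot\nabla u-s\,\partial_ju_k\,\cR_{jk}z,
\]
and
\begin{align*}
F_1&=-\mathcal Cu+R_1(J,Z)-2\chi_k\nabla\theta_k-2R_1(\Theta_k,\nabla\theta_k),\\
F_2&=-\mathcal CB+b\cdot\nabla u-b\div u+R_1(B,\nabla u)-R_1(B,\div u),\\
F_3&=-\mathcal C\theta-a\vartheta\div u-aR_1(\theta,\div u),\\
F_4&=-\mathcal C\Theta+(1-a)\big(\chi\div u+R_1(\Theta,\div u)\big),\\
F_5&=R_1(Z,\nabla u)-R_2(u,Z),\qquad F_6=\tau b+R_1(\tau,B).
\end{align*}
Let $Q=\|\tau\|_{s-1}+\|(u,B,\theta,\Theta)\|_s$. The product rule gives $\|Z\|_{s-1}\le C(M)Q$. The operator $\mathcal C=s\,\partial_ju_k\cR_{jk}\Lambda^s+R_2(u,\cdot)$ is applied only to functions in $\cH^s$. Hence Lemma \ref{L1} yields $\|F\|\le C(M)Q$.

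The hypothesis of Lemma \ref{L2} on $I$ follows from \eqref{DJ}. The hypotheses on $\cA$ follow from $\nabla u\in W^{1,\infty}$ and the last estimate in Lemma \ref{L1}. So Lemma \ref{L2} applies to any decomposition \eqref{struct} of $U(0)$.

It remains to bound the lower order quantities. The equations give $\|\partial_t(\tau,u,B,\theta,\Theta)\|\le C(M)Q$. In particular the far-field values do not change. The transport estimate for $D\tau=\tau\div u$ gives $\tau\in C_t\cH^{s-1}$ and
\[
\|\tau(t)\|_{s-1}\le\|\tau(0)\|_{s-1}+C(M)\int_0^tQ\,dt'.
\]
Finally $\|1/\tau(t)\|_{L^\infty}\le e^{C(M)t}\|1/\tau(0)\|_{L^\infty}$. Add these bounds to \eqref{linest}, apply Gronwall's inequality, and take the infimum over $(\xi_0,f_0)$. This proves \eqref{apriori}. The continuity in $\cX^s$ follows from $V\in C_tL^2$.
\end{proof}

\subsection{$L^2$ estimates for differences}

\begin{proposition}\label{P2}
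Let $U'\in\cY^s_T$ solve \eqref{sys}, and let $U\in\cY^s_T$ solve \eqref{sys} with a force $F_0\in L^1_tL^2$ added to the equation for $u$. If $U(0)-U'(0)\in L^2$, then
\[
\sup_{[0,T]}\big(\|(u-u',B-B',\theta-\theta')\|+\|\tau-\tau'\|_{H^{-1}}\big)\le C\Big(\|U(0)-U'(0)\|+\int_0^T\|F_0\|\,dt\Big),
\]
where $C$ depends only on $T$ and on the norms of $U,U'$ in $\cY^s_T$.
\end{proposition}

\begin{proof}
Let $(v,b,\vartheta,\chi,z,\sigma)$ be the difference of $(u,B,\theta,\Theta,Z,\tau)$ and the corresponding primed quantities. It lies in $L^\infty_tL^2$, since $\partial_tU,\partial_tU'\in L^1_tL^2$. Subtracting the equations, we obtain \eqref{lin} with $I=J'$, $\cA z=z\cdot\nabla u'$, and
\begin{align*}
F_1&=F_0-v\cdot\nabla u'-2\chi_k\nabla\theta_k', & F_2&=b\cdot\nabla u'-b\div u'-v\cdot\nabla B',\\
F_3&=-a\vartheta\div u'-v\cdot\nabla\theta', & F_4&=(1-a)\chi\div u'-v\cdot\nabla\Theta',\\
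F_5&=-v\cdot\nabla Z', & F_6&=\tau'b .
\end{align*}
Thus $\|F\|\le\|F_0\|+C\|(v,b,\vartheta,\chi)\|$. The field $DJ'=(\partial_t+u'\cdot\nabla)J'+v\cdot\nabla J'$ is bounded by \eqref{DJ}, and $[Z\cdot\nabla,\cA]$ is multiplication by a bounded matrix. Lemma \ref{L2}, with $\xi_0=0$ and $f_0=z(0)$, and Gronwall's inequality give the bound for $(v,b,\vartheta)$. The bound for $\sigma$ is the $H^{-1}$ estimate for
$D\sigma=\sigma\div u'+\tau\div v-v\cdot\nabla\tau'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Uniqueness and \eqref{lip} follow from Proposition \ref{P2}. We divide the rest into three steps.

\smallskip
\noindent\underline{Approximate data.} Let $j_\vep$, $0<\vep\le1$, be convolution with a standard non-negative mollifier. Define
\[
(\tau_0^\vep,u_0^\vep,B_0^\vep)=j_\vep(\tau_0,u_0,B_0),\qquad \theta_0^\vep=(j_\vep\theta_0,\vep)\in\R^{\ell+1}.
\]
We claim that $N_s(U_0^\vep)\le R':=C(R)$. Friedrichs' commutator lemma gives, for Lipschitz $g$ and $h\in H^{-1}$,
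\begin{align}\label{fried}
\|g^\vep j_\vep h-j_\vep(gh)\|\le C\big(\|\nabla g\|_{L^\infty}+\vep^{-1}\|g^\vep-g\|_{L^\infty}\big)\|h\|_{H^{-1}} .
\end{align}
Let $\sigma_0=\Lambda^s\tau_0$, and let $\equiv$ denote equality up to terms bounded in $L^2$ by $C(R)$. By Lemma \ref{L1}, $\theta_0\sigma_0\equiv0$ and $B_0\sigma_0\equiv Z_0\cdot\nabla\xi_0$, with $\|\xi_0\|\le R$. The functions $\theta_0^\vep$, $B_0^\vep$ and $Z_0^\vep=\tau_0^\vep B_0^\vep$ are uniformly within $C(R)\vep$ of $(\theta_0,0)$, $B_0$ and $Z_0$. So Lemma \ref{L1} and \eqref{fried} give
\begin{align*}
\Lambda^s(\tau_0^\vep\theta_0^\vep)&\equiv\theta_0^\vep j_\vep\sigma_0\equiv(j_\vep(\theta_0\sigma_0),0)\equiv0,\\
\Lambda^sZ_0^\vep&\equiv B_0^\vep j_\vep\sigma_0\equiv j_\vep(B_0\sigma_0)\equiv j_\vep(Z_0\cdot\nabla\xi_0)\equiv Z_0^\vep\cdot\nabla j_\vep\xi_0 .
\end{align*}
The other terms in $N_s(U_0^\vep)$ are clearly bounded, and the claim follows.

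\smallskip
\noindent\underline{Existence and higher regularity.} Since $|\theta_0^\vep|^2\ge\vep^2$, (KM) provides a smooth local solution $(\rho^\vep,u^\vep,B^\vep,p^\vep)$. Define $\theta^\vep$ by the last equation in \eqref{sys}. Then $|\theta^\vep|^2$ and $p^\vep$ solve the same linear equation, so they coincide, and $U^\vep$ solves \eqref{sys}.

Let $m_0=C(R)$ bound $\|(\tau^\vep,1/\tau^\vep,J^\vep)(0)\|_{L^\infty}$. Put $M=4C(m_0+1)R'$, with the function $C(\cdot)$ of \eqref{apriori} for $s_0=s$. Suppose that $\|U^\vep\|_{\cY^s_t}\le M$. By \eqref{sys} and \eqref{DJ}, on $[0,t]$ we have $m\le m_0+C(M)t$. Choose $T$ with $C(M)T\le\log2$. If $t\le T$, then \eqref{apriori} gives $N_s(U^\vep)\le M/2$ on $[0,t]$. Moreover $p^\vep\ge\vep^2e^{-C(M)t}$. By continuity and (KM), $U^\vep$ exists on $[0,T]$ and satisfies this bound there.

The time derivatives of $U^\vep$ are uniformly bounded. Hence a subsequence converges locally uniformly, together with its first spatial derivatives. The last component of $\theta^\vep$ is $O(\vep)$. The limit is a solution $U\in\cY^s_T$ with $\Theta\in L^\infty_t\cH^s$ and $U(0)=U_0$. Proposition \ref{P1} completes the proof of (1).

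If $U_0\in\cX^r$, then $N_r(U_0^\vep)$ is bounded as above. Apply \eqref{apriori} to $U^\vep$ with $(s_0,s)$ replaced by $(s,r)$. This bounds $N_r(U^\vep)$ on the same interval $[0,T]$. Passing to the limit and using Proposition \ref{P1} again, we obtain (2).

\smallskip
\noindent\underline{Continuous dependence.} Let $U_0^n\to U_0$ in $\cX^s$, with decompositions $(\xi_0^n,f_0^n)\to(\xi_0,f_0)$, and fix $\frac d2+2<s_0<s$. By \eqref{lip} and interpolation, uniformly on $[0,T]$,
\begin{align}\label{low}
\tau^n\to\tau\ \text{ in }\cH^{s_0-1},\qquad (u,B,\theta)^n\to(u,B,\theta)\ \text{ in }\cH^{s_0}.
\end{align}
We first show that, for each $t$, the bounded matrices $K^n$, $D^nK^n$ and $\partial_j(Z^n_jK^n)$ converge almost everywhere to $K$, $DK$ and $\partial_j(Z_jK)$. Where $B\ne0$ this follows from \eqref{low}. At almost every point of $\{B=0\}$ we have $\nabla B=0$. At such points $B^n$, $J^n$ and $D^nJ^n$ tend to zero, by \eqref{low} and \eqref{DJ}. Then \eqref{Kbd} shows that the three matrices tend to zero, and that their unindexed counterparts vanish. The same argument gives $K^n(t_n)\to K(t)$ almost everywhere if $t_n\to t$. Hence $(K^n-K)\xi\to0$ in $C([0,T];L^2)$.

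Now let $W=(v,\tilde b,\vartheta,\psi,\xi,f,\Lambda^{s-1}\tau)$ be formed from the quantities in the proof of Proposition \ref{P1}, and let $W^n$ be formed likewise. Then $W^n(0)\to W(0)$ in $L^2$, and uniformly in $t$,
\begin{align}\label{top}
\|\tau^n-\tau\|_{s-1}+\|(u,B,\theta,\Theta)^n-(u,B,\theta,\Theta)\|_s\le C\|W^n-W\|+o(1).
\end{align}
The vector $W$ solves a symmetric hyperbolic system $\mathcal LW=G$, with $\mathcal L=\partial_t+A_0^{-1}A_j\partial_j$. It consists of \eqref{xif}, \eqref{good} and
\[
D\Lambda^{s-1}\tau=\Lambda^{s-1}(\tau\div u)-[\Lambda^{s-1},u\cdot\nabla]\tau .
\]
Likewise $\mathcal L^nW^n=G^n$.

Each term of $G$ has the form $PY$. Here $Y$ is a component of $W$, or a bounded linear or bilinear $L^2$-valued function of the quantities on the left of \eqref{top}. The factor $P$ is a bounded operator on $L^2$. The corresponding operators $P^n$ are uniformly bounded and converge strongly to $P$, by \eqref{low}, Lemma \ref{L1} and the preceding paragraph. By dominated convergence,
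\[
\int_0^t\|G^n-G\|\,dt'\le C\int_0^t\|W^n-W\|\,dt'+o(1).
\]

Let $\widehat W^n$ solve $\mathcal L^n\widehat W^n=G$ with $\widehat W^n(0)=W(0)$. Then $\widehat W^n\to W$ in $C_tL^2$. For $H^1$ data and sources this follows from (F), since the coefficients converge uniformly. The general case follows by density and the uniform $L^2$ estimate. Applying (F) to $W^n-\widehat W^n$ and then Gronwall's inequality, we get $W^n\to W$ in $C([0,T];L^2)$. In view of \eqref{top}, this proves (3). \qed

\subsection{Proof of Theorem \ref{T2}}
The size $N_s$ of the data is at most its value at $\beta=1$. So Theorem \ref{T1} gives a common lifespan and a uniform bound. The equation for $\theta^\beta$ is linear, and the transport estimate gives $\|\theta^\beta\|_{s-1}\le C\sqrt\beta$. Hence $(\tau^\beta,u^\beta,B^\beta,0)$ solves \eqref{sys} with the force $F_0=-\tau^\beta\nabla|\theta^\beta|^2$, and $\|F_0\|\le C\beta$. Its initial value is that of $U^0$. Proposition \ref{P2} gives the case $r=0$, and the other cases follow by interpolation. \qed

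\section{Ill-Posedness}\label{S3}

\subsection{Proof of Theorem \ref{T3}}
We use the standard fact that the flow of a field in $L^\infty_tH^s$ consists of $H^s$ diffeomorphisms, and that composition with them preserves $H^r$ for $0\le r\le s$.

(1) Take $\tau_0=1$, $B_0=e_1$ and $u_0=g(x_1)e_1$, with $g\in H^s\setminus H^{s+1}$. For small $t$ the solution is given by $B=e_1$ and
\[
u(t,y+tg(y))=g(y)e_1,\qquad \tau(t,y+tg(y))=1+tg'(y).
\]
If $\tau(t)\in H^s$ for such a $t>0$, then $g'\in H^s$, which is false.

(2) Take a positive $g\in H^{s-1}(\T)\setminus H^s(\T)$, and put
\[
u_0=0,\qquad B_0=(2+\sin x_2)e_3,\qquad \tau_0=\frac{g(x_1)}{2+\sin x_2}.
\]
Suppose that there is a solution in $\cY^s_T$. By Proposition \ref{P2} it is unique, hence independent of $x_3$. Then $DZ=Z\cdot\nabla u$ gives $Z=Z_3e_3$ and $Z_3\circ X=g(y_1)$, where $X(t,y)$ is the horizontal flow. So $Du=-Z_3\nabla B_3$, and $\omega=\partial_1u_2-\partial_2u_1$ satisfies
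\[
D(\tau\omega)=-\tau(\partial_1Z_3\partial_2B_3-\partial_2Z_3\partial_1B_3).
\]
Since $\det\nabla X=(\tau\circ X)/\tau_0$, integration along trajectories gives
\[
(\tau\omega)\circ X=-\tau_0\,g'(y_1)\,\partial_2H,\qquad H=\int_0^tB_3\circ X\,dt'\in H^s .
\]
The left side, $\tau_0$ and $\partial_2H$ belong to $H^{s-1}$. Also $\partial_2H=t\cos y_2+o(t)$ uniformly. For small $t$ we can therefore divide by $\tau_0\partial_2H$ on the strip $|y_2|<1$. This gives $g'\in H^{s-1}$, a contradiction. \qed

\subsection{Instability mechanism}
Consider a solution as in Theorem \ref{T4} that depends only on $t$ and $x=x_1$. Then $B_1=0$ for all $t$. It follows that $u_2=u_3=0$, and that $B_2=0$, since $B_2$ solves a linear parabolic equation with zero data. Write $u$ and $B$ for $u_1$ and $B_3$.

Choose $x_0$ with $g_0(x_0)g_0'(x_0)\ne0$. Label the trajectories by the mass $y=\int_{x_0}^x\tau_0^{-1}$ at $t=0$, so that $\partial_y=\tau\partial_x$. In the variables $(t,y)$, with $j=\partial_xB$ and $q=Bj$, the system \eqref{cold} reads
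\begin{align}\label{1d}
\tau_t=u_y,\qquad u_t=-\tau q,\qquad (\tau B)_t=\eta j_y,\qquad B_y=\tau j .
\end{align}
Eliminating $u$, we find
\begin{align}\label{side}
\tau_{tt}+q\tau_y=-\tau q_y=-\tau^2j^2-\frac1{2\eta}\partial_t(\tau B)^2 .
\end{align}
Moreover $B_t=(\eta j_y-B\tau_t)/\tau$, and $j=B_y/\tau$ satisfies
\begin{align}\label{jeq}
j_t=\partial_y\Big(\frac{\eta j_y-B\tau_t}{\tau^2}\Big)+\frac{B_t\tau_y}{\tau^2}-\frac{j\tau_t}{\tau}.
\end{align}
Where $q\ne0$, the left side of \eqref{side} is a heat operator in which $y$ plays the role of time. With frozen coefficients, its modes of frequency $k$ grow like $e^{c\sqrt{|k|}\,t}$. Prescribing both $\tau$ and $\tau_t$ at $t=0$ should therefore overdetermine the problem. We now prove that it does.

\subsection{Proof of Theorem \ref{T4}}
Fix $n\ge1$, and suppose that there is a solution as above on $[0,1/n]$, with norm at most $n$ in $\cY^s_{1/n}$. We claim that
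\begin{align}\label{claim}
|\partial_x^kw_0(x_0)|\le C_{n,k}\qquad\text{for all }k\ge1,
\end{align}
where $C_{n,k}$ depends only on $n,k,s,\eta,\tau_0,g_0$. All constants and rectangles below have this dependence.

Since $s>\frac72$, the functions $\tau$, $\tau_t$ and $j$ have two bounded $y$-derivatives. By \eqref{1d} and \eqref{jeq}, $B_t$ and $j_t$ are bounded. So $q$ is Lipschitz, and $|q|\ge c>0$ on a rectangle $Q=(0,T')\times(-\delta,\delta)$. We shrink $Q$ at each step, keeping this form. We write $L^2H^k$ for $L^2_tH^k_y(Q)$, and $\varphi$ for a cutoff that equals $1$ on the next rectangle and vanishes near $t=T'$ and $y=\pm\delta$.

We show by induction that $\tau$ and $j$ are bounded in $L^2H^k$ for all $k\ge2$. This holds for $k=2$. Assume it for some $k$. Then $B\in L^2H^{k+1}$ and $q\in L^2H^k$. Products and commutators are estimated below by Moser's inequalities in $y$. The energy estimates are justified by mollifying in $y$: the resulting commutators are bounded in $L^2$ by Friedrichs' lemma, because $q$ and $\tau^{-2}$ are Lipschitz.

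\emph{Step 1: $\tau_t\in L^2H^k$.} Let $w=\partial_y^k(\tau-\tau_0)$, so that $w=0$ at $t=0$. By \eqref{side},
\[
w_{tt}+qw_y=F+\partial_tG,
\]
where
\[
F=-[\partial_y^k,q]\tau_y-q\,\partial_y^{k+1}\tau_0-\partial_y^k(\tau^2j^2),\qquad G=-\tfrac1{2\eta}\partial_y^k(\tau B)^2
\]
are bounded in $L^2(Q)$. Multiply by $\varphi^2w$ and integrate by parts. There are no boundary terms, and we get
\[
\|\varphi w_t\|_{L^2(Q)}\le C\|(w,F,G)\|_{L^2(Q)} .
\]

\emph{Step 2: $j\in L^2H^{k+1}$.} By Step 1, $B_t\in L^2H^{k-1}$. Let $h=\partial_y^kj$. By \eqref{jeq}, $h_t-\eta\,\partial_y(\tau^{-2}h_y)=\partial_yG'$, where
\[
G'=\eta[\partial_y^k,\tau^{-2}]j_y-\partial_y^k\Big(\frac{B\tau_t}{\tau^2}\Big)+\partial_y^{k-1}\Big(\frac{B_t\tau_y}{\tau^2}-\frac{j\tau_t}{\tau}\Big)
\]
is bounded in $L^2(Q)$. The initial value of $h$ is smooth and determined by $\tau_0$ and $g_0$. Multiplying by $\varphi^2h$, we obtain a bound for $\varphi h_y$ in $L^2(Q)$.

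\emph{Step 3: $\tau\in L^2H^{k+1}$.} Now $q\in L^2H^{k+1}$. The first equality in \eqref{side} shows that $w_{tt}+qw_y\in L^2(Q)$. By Step 1, $\tilde w=\varphi w$ also satisfies $\tilde w_{tt}+q\tilde w_y\in L^2(Q)$. Since $\tilde w=0$ at $t=0$,
\[
\int_Q\tilde w_{tt}\tilde w_y=-\frac12\int_Q\partial_y(\tilde w_t^2)=0 .
\]
Multiplying by $\tilde w_y$ and using $|q|\ge c$, we obtain
\[
c\,\|\tilde w_y\|_{L^2(Q)}\le\|\tilde w_{tt}+q\tilde w_y\|_{L^2(Q)} .
\]
This completes the induction.

For every $k$, both $\tau_t$ and $\tau_{tt}=-(\tau q)_y$ are thus bounded in $L^2H^k$ on some rectangle. Hence $u_y(0,\cdot)=\tau_t(0,\cdot)$ is bounded in $H^k$ near $y=0$. The change of variable between $x$ and $y$ at $t=0$ is smooth and fixed, so \eqref{claim} follows.

Let $E_n$ be the set of $w_0\in C^\infty(\T)$ that satisfy \eqref{claim}. It is closed. It has empty interior, because for each $l$ there are functions that are arbitrarily small in $C^l$ and have an arbitrarily large derivative of order $l+1$ at $x_0$. Every $w_0$ that admits a solution belongs to some $E_n$. By Baire's theorem, the complement of $\bigcup_nE_n$ is a dense $G_\delta$ set. \qed

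\appendix
\section{Proof of the Commutator Estimates}

Constants do not contribute to the three expressions in Lemma \ref{L1}. By density we may assume that all functions are in the Schwartz class, or are trigonometric polynomials. Each expression is then a bilinear Fourier multiplier. Let $\zeta$ and $\zeta'$ be the frequencies of its first and second arguments.

For $R_1$, the mean value theorem gives
\[
\big||\zeta+\zeta'|^s-|\zeta|^s-|\zeta'|^s\big|\le C\big(|\zeta||\zeta'|^{s-1}+|\zeta|^{s-1}|\zeta'|\big).
\]
For $R_2$, since $s>2$, Taylor's formula gives
\[
|\zeta'|\,\big||\zeta+\zeta'|^s-|\zeta'|^s-s|\zeta'|^{s-2}\zeta\cdot\zeta'\big|\le C\big(|\zeta|^2|\zeta'|^{s-1}+|\zeta|^s|\zeta'|\big).
\]
For the third expression, let $r$ be the symbol of $\cR_{jk}$. Then
\[
|\zeta'|\,|r(\zeta+\zeta')-r(\zeta')|\le C|\zeta| .
\]
This follows from $|\nabla r(\zeta')|\le C/|\zeta'|$ if $|\zeta|\le|\zeta'|/2$, and from $|r|\le1$ otherwise. Finally, $s_0>\frac d2+2$ implies
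\[
\big\||\zeta|\hat g\big\|_{L^1}\le C\|g\|_{s_0-1},\qquad \big\||\zeta|^2\hat g\big\|_{L^1}\le C\|g\|_{s_0}.
\]
The three estimates now follow from Young's inequality and Plancherel's theorem. \qed

\end{document}
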